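\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sh}{\mathcal{S}h}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ms}{m(s_{\alpha})}
\DeclareMathOperator{\pos}{pos}

\title[$B_{n-1}$-orbits as intersections of Schubert cells]
{A short proof that $B_{n-1}$-orbits on the flag variety are intersections of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_{n-1}\subset GL(n)$ be the group of invertible upper triangular matrices that fix the last standard basis vector $e_n$. Colarusso and Evens proved that its orbits on the flag variety are the nonempty intersections of Schubert cells for two particular Borel subgroups. We prove this by writing $e_n$ as a telescoping sum, with no prior classification of the orbits. We also give short proofs of their descriptions of the closure order, the monoid action, and the dimension of an orbit. For the closure order, one lemma of linear algebra replaces the appeal to Magyar's theorem on two flags and a line. We assume only classical facts about Schubert cells.
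\end{abstract}

\maketitle

\section{Introduction}

Let $G=GL(n)$ act on the variety $\B_n$ of full flags in $\C^n$, where $n\geq 2$. Let $E$ and $E^*$ be the flags defined by the ordered bases $(e_1,\dots,e_n)$ and $(e_n,e_1,\dots,e_{n-1})$, and let $B$ and $B^*$ be their stabilizers in $G$. Both contain the group
\[
B_{n-1}=\{g\in B: ge_n=e_n\},
\]
which is the upper triangular Borel subgroup of $GL(n-1)$. Hence a $B_{n-1}$-orbit $Q\subset\B_n$ lies in $B\cdot w(E)\cap B^*\cdot u^*(E^*)$ for unique elements $w,u^*$ of the symmetric group $W=\mathcal S_n$. The pair $\Sh(Q)=(w,u^*)$ is called the \emph{Shareshian pair} of $Q$. Our first aim is a direct proof of the main theorem of Colarusso and Evens in \cite{CE}, which was conjectured by Shareshian.

\begin{thm}[see Theorem \ref{thm:inter}]\label{thm:introinter}
If $\Sh(Q)=(w,u^*)$, then
\[
Q=B\cdot w(E)\cap B^*\cdot u^*(E^*).
\]
Thus $\Sh$ is a bijection from $B_{n-1}\backslash\B_n$ onto the set of pairs in $W\times W$ for which this intersection is nonempty.
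\end{thm}

The proof in \cite{CE} has three stages. It takes from \cite{CEII} a list of orbit representatives, computes the two Schubert cells through each representative, and checks that different representatives give different pairs of cells. The later proof in \cite[Section 3]{CElineI} has the same stages, but obtains the list more quickly from the classification of two flags and a line by decorated permutations. That classification is due to Solomon \cite{Sol} and to Magyar, Weyman and Zelevinsky \cite{MWZ}, and Travkin gave a short proof of it using the algebra of endomorphisms preserving two flags \cite[Lemmas 1 and 2]{Tr}. Hashimoto \cite{Hashi} has another parameterization of the orbits.

We omit all three stages. For an arbitrary flag $F$, we approximate $e_n$ by a vector of each subspace $F_p$, with the error in as small a member of $E$ as possible. The nonzero differences of successive approximations add up to $e_n$, and they belong to a basis adapted to both $E$ and $F$. Their positions in this basis are visibly determined by the two Schubert cells through $F$. Given two flags in the same cells, the linear map matching their bases therefore lies in $B_{n-1}$. The resulting expression for $e_n$ is the normal form of \cite{MWZ}. The simplification comes from constructing it directly out of the invariants of the two cells.

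The other three main results of \cite{CE} also have short proofs. Let $\sigma$ be the cycle $(n,n-1,\dots,1)$, so that $E^*=\sigma(E)$. Put $s_p=(p,p+1)$ and $s_p^*=\sigma s_p\sigma^{-1}$. On $W\times W$, length and Bruhat order refer to the generators $s_p$ in the first factor and to the generators $s_p^*$ in the second.

\begin{thm}[see Theorem \ref{thm:closure}]\label{thm:introclosure}
For $B_{n-1}$-orbits $Q$ and $Q'$, we have $Q'\subset\overline Q$ if and only if $\Sh(Q')\leq\Sh(Q)$ in the product order.
\end{thm}

In \cite{CE} this is deduced from Magyar's rank criterion \cite{Magyar}, which also implies Theorem \ref{thm:introinter} by way of \cite[Proposition 3.3]{CE}. Magyar proves his criterion by a long combinatorial analysis of five families of degenerations. His work covers partial flags and determines the covering relations, neither of which we attempt. We use instead the familiar induction along $\PR^1$-fibrations, as in Richardson and Springer \cite{RS}. The induction is short because the rank conditions imposed by a single subspace need only be tested against a single chain, which follows $E$ up to some point and $E^*$ from there on (Lemma \ref{l:lift}).

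The simple roots of $\fg=\mathfrak{gl}(n)$ and of $\fk=\mathfrak{gl}(n-1)$ define monoid operators $\ms$ on the orbits \cite{Hashi,CEI} and on $W\times W$. We recall them, together with the type of a root, in Section \ref{ss:background}.

\begin{thm}[see Theorem \ref{thm:monoid}]\label{thm:intromonoid}
For every simple root $\alpha$ of $\fg$ or $\fk$, we have $\Sh(\ms*Q)=\ms*\Sh(Q)$. If $\ms*Q\neq Q$, the type of $\alpha$ for $Q$ is determined by its types for the two entries of $\Sh(Q)$.
\end{thm}

\begin{thm}[see Theorem \ref{thm:dim}]\label{thm:introdim}
If $\Sh(Q)=(w,u^*)$ and $u^*\sigma w^{-1}$ has order $k$, then $2\dim Q=\ell(w)+\ell(u^*)+k-n$.
\end{thm}

The proof of Theorem \ref{thm:introdim} in \cite{CE} uses Theorem \ref{thm:intromonoid} and a result of \cite{CEII} on the weak order. Ours computes one stabilizer and counts inversions.

Section \ref{s:param} proves Theorem \ref{thm:introinter} and then describes the Shareshian pairs. Section \ref{s:closure} treats the closure order, and Section \ref{s:monoid} treats the monoid action and dimensions. No proof below uses a result from the papers just discussed.

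\section{Parameterizing $B_{n-1}$-orbits on $\B_n$}\label{s:param}

After fixing notation, we prove Theorem \ref{thm:introinter} in Section \ref{ss:bases}. Section \ref{ss:pairs} is needed only for the later theorems.

\subsection{Notation and conventions}

We write a flag as $F=(F_0\subset F_1\subset\dots\subset F_n)$ with $\dim F_p=p$. Put $L=\C e_n$, so that $E^*_{q+1}=E_q+L$ for $0\leq q<n$. The relative position of two flags $C$ and $F$ is given by
\[
\pos(C,F)(p)=\min\{q: F_p\subset F_{p-1}+C_q\},\qquad 1\leq p\leq n.
\]
It is $G$-invariant, and $\pos(E,w(E))=w$. So by the Bruhat decomposition it is always a permutation, and the level sets of $\pos(C,\cdot)$ are the orbits of the stabilizer of $C$, that is, the Schubert cells for $C$.

\subsection{Adapted bases}\label{ss:bases}

Let $F$ be a flag and let $w=\pos(E,F)$. Call $f_1,\dots,f_n$ an \emph{adapted basis} for $F$ if
\begin{equation}\label{eq:adapted}
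f_p\in (F_p\cap E_{w(p)})\setminus F_{p-1}\qquad\text{for all }p.
\end{equation}
These sets are nonempty by the definition of $w$. For any choice of the $f_p$, the vectors $f_1,\dots,f_p$ are a basis of $F_p$, and the $q$ independent vectors $f_p$ with $w(p)\leq q$ are a basis of $E_q$. Define
\[
a_p=\min\{q: e_n\in F_p+E_q\},\qquad D=\{p: a_p<a_{p-1}\},
\]
and note that $n=a_0\geq a_1\geq\dots\geq a_n=0$.

\begin{lem}\label{l:telescope}
The flag $F$ has an adapted basis with $e_n=\sum_{p\in D}f_p$.
\end{lem}

\begin{proof}
Choose $y_p\in F_p$ with $e_n-y_p\in E_{a_p}$, taking $y_p=y_{p-1}$ when $p\notin D$. Then $y_0=0$ and $y_n=e_n$, so the vectors $f_p=y_p-y_{p-1}$ for $p\in D$ add up to $e_n$. They satisfy
\begin{equation}\label{eq:congruence}
f_p\in F_p\cap E_{a_{p-1}},\qquad f_p\equiv e_n \pmod{F_{p-1}+E_{a_p}}.
\end{equation}
The space $F_{p-1}+E_{a_{p-1}-1}$ contains $F_{p-1}+E_{a_p}$ but not $e_n$, so it does not contain $f_p$. Hence $f_p\notin F_{p-1}$ and $w(p)=a_{p-1}$, which gives \eqref{eq:adapted}. For $p\notin D$, take any $f_p$ satisfying \eqref{eq:adapted}.
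\end{proof}

\begin{thm}\label{thm:inter}
For every flag $F$, we have $B_{n-1}\cdot F=B\cdot F\cap B^*\cdot F$.
\end{thm}

\begin{proof}
One inclusion holds because $B_{n-1}\subset B\cap B^*$. For the other, let $F'\in B\cdot F\cap B^*\cdot F$. Then $F$ and $F'$ have the same $w$. They also have the same $D$, because for $q<n$
\[
a_p\leq q\iff \dim(F_p+E_q)=\dim(F_p+E^*_{q+1}),
\]
and these two dimensions are constant on $B\cdot F$ and on $B^*\cdot F$ respectively. Take bases $(f_p)$ and $(f'_p)$ for $F$ and $F'$ as in Lemma \ref{l:telescope}. The linear map $f_p\mapsto f'_p$ sends $F$ to $F'$. It preserves each $E_q$ and fixes $e_n$, so it lies in $B_{n-1}$.
\end{proof}

Applying this to any point of a nonempty intersection of a $B$-orbit and a $B^*$-orbit gives Theorem \ref{thm:introinter}. The argument is valid over every field.

\subsection{Shareshian pairs}\label{ss:pairs}

Keep the notation above and put $u=\pos(E^*,F)$. Since $E^*=\sigma(E)$, the Shareshian pair of $B_{n-1}\cdot F$ is $(w,u^*)$ with $u^*=\sigma u\sigma^{-1}$. By our conventions, length and Bruhat order for $u^*$ are the usual length and Bruhat order for $u$. It is convenient to set
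\[
v(p)=u(p)-1=\min\{q: F_p\subset F_{p-1}+E_q+L\}.
\]

\begin{prop}\label{p:pairs}
Write $D=\{d_1<\dots<d_k\}$.
\begin{enumerate}
\item If $p\in D$, then $w(p)=a_{p-1}$ and $v(p)=a_p$. If $p\notin D$, then $v(p)=w(p)$.
\item We have $n=w(d_1)>\dots>w(d_k)$. Further, $v(d_j)=w(d_{j+1})$ for $j<k$, and $v(d_k)=0$.
\item The permutation $u^*\sigma w^{-1}$ is the $k$-cycle $(w(d_1),\dots,w(d_k))$.
\end{enumerate}
\end{prop}

\begin{proof}
For $p\in D$, we saw that $w(p)=a_{p-1}$, and \eqref{eq:congruence} gives $v(p)\leq a_p$. For $p\notin D$, clearly $v(p)\leq w(p)$. In both cases
\[
v(p)\leq w(p)+a_p-a_{p-1}.
\]
Summed over $p$, each side gives $\binom{n+1}{2}-n$. So equality holds for every $p$, which proves (1). Part (2) follows because the sequence $(a_p)$ goes from $n$ to $0$ and drops exactly at the elements of $D$. Finally, $u^*\sigma w^{-1}=\sigma uw^{-1}$ sends $w(p)$ to $v(p)$, with $0$ read as $n$. This gives (3).
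\end{proof}

\begin{rem}
Every pair $(w,D)$ with $n=w(d_1)>\dots>w(d_k)$ occurs. Indeed, put $f_p=e_{w(p)}$ for $p\neq d_1$ and $f_{d_1}=e_n-\sum_{j>1}e_{w(d_j)}$. The flag defined by this basis lies in $B\cdot w(E)$ and has
\begin{equation}\label{eq:amax}
a_p=\max\bigl(\{0\}\cup\{w(d): d\in D,\ d>p\}\bigr),
\end{equation}
a sequence which drops exactly on $D$. With Proposition \ref{p:pairs}, this recovers the list of Shareshian pairs in \cite[Proposition 2.14]{CE}. Note that \eqref{eq:amax} holds for every flag, by Lemma \ref{l:telescope}.
\end{rem}

\section{Closure relations and the Bruhat order}\label{s:closure}

In this section we prove Theorem \ref{thm:introclosure}. For $1\leq p<n$, let $\pi_p$ be the $\PR^1$-bundle map on $\B_n$ that forgets the $p$-dimensional subspace, and let $\Lambda_p(F)$ be its fibre through $F$. We use two classical facts (see \cite[Chapter 10]{Fulton}). Let $C,F,F'$ be flags and let $y=\pos(C,F)$.

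\begin{enumerate}
\item[(S1)] The following are equivalent: $F'$ lies in the closure of the Schubert cell for $C$ through $F$; $\pos(C,F')\leq y$; and $\dim(F'_p\cap C_q)\geq\dim(F_p\cap C_q)$ for all $p,q$.
\item[(S2)] On $\Lambda_p(F)$, the function $\pos(C,\cdot)$ equals the shorter of $y$ and $ys_p$ at exactly one point, and the longer at all other points. The same holds for $\pos(\cdot,F)$ on $\Lambda_p(C)$, with $s_py$ in place of $ys_p$.
\end{enumerate}

For subspaces $V',V$ of equal dimension, write $V'\preceq V$ if
\begin{equation}\label{eq:rank}
\dim(V'+U)\leq\dim(V+U)
\end{equation}
whenever $U=E_q$ or $U=E_q+L$ with $0\leq q\leq n$. For flags, write $F'\preceq F$ if $F'_p\preceq F_p$ for all $p$. By (S1), this is equivalent to $\Sh(B_{n-1}\cdot F')\leq\Sh(B_{n-1}\cdot F)$.

\begin{lem}\label{l:lift}
If $F'\preceq F$ and $H\in\Lambda_p(F)$, then $H'\preceq H$ for some $H'\in\Lambda_p(F')$.
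\end{lem}

\begin{proof}
Let $V=H_p$. We need a subspace $V'\preceq V$ between $F'_{p-1}$ and $F'_{p+1}$. Put
\[
U_q=\begin{cases}E_q&\text{if }L\not\subset V+E_q,\\ E_q+L&\text{if }L\subset V+E_q.\end{cases}
\]
Then $U_0\subset\dots\subset U_n=\C^n$. It suffices to arrange \eqref{eq:rank} for the spaces $U_q$. Indeed, in the first case, replacing $U_q$ by $E_q+L$ raises the right side of \eqref{eq:rank} by one and the left side by at most one. In the second case, replacing $U_q$ by $E_q$ leaves the right side unchanged and does not raise the left side.

Choose $x\in (F'_{p+1}\cap U_m)\setminus F'_{p-1}$ with $m$ as small as possible, and let $V'=F'_{p-1}+\C x$. If $q\geq m$, then
\[
\dim(V'+U_q)=\dim(F'_{p-1}+U_q)\leq\dim(F_{p-1}+U_q)\leq\dim(V+U_q).
\]
If $q<m$, then $F'_{p+1}\cap U_q\subset F'_{p-1}\subset V'$, and so
\begin{align*}
\dim(V'+U_q)&=\dim(F'_{p+1}+U_q)-1\\
&\leq\dim(F_{p+1}+U_q)-1\leq\dim(V+U_q).\qedhere
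\end{align*}
\end{proof}

\begin{thm}\label{thm:closure}
Let $Q=B_{n-1}\cdot F$. Then $F'\in\overline Q$ if and only if $F'\preceq F$. Equivalently, $\overline Q=\overline{B\cdot F}\cap\overline{B^*\cdot F}$.
\end{thm}

\begin{proof}
The two statements are equivalent by (S1), and $\overline Q$ clearly lies in the intersection. Now let $F'\preceq F$, and attach $w,u,v,D$ to $F$ as in Section \ref{s:param}. We show that $F'\in\overline Q$ by induction on $\ell(w)$.

\emph{Case 1: for some $p$, both $w(p)>w(p+1)$ and $u(p)>u(p+1)$.} By (S2) and Theorem \ref{thm:inter}, all but at most two points of $\Lambda_p(F)$ lie in $Q$, so $\Lambda_p(F)\subset\overline Q$. The union of the fibres of $\pi_p$ contained in $\overline Q$ is closed, since $\pi_p$ is an open map. This union is $B_{n-1}$-stable and contains $F$, so it is all of $\overline Q$.

Let $H\in\Lambda_p(F)$ be the point with $\pos(E,H)=ws_p<w$, and take $H'\in\Lambda_p(F')$ as in Lemma \ref{l:lift}. By induction, $H'\in\overline{B_{n-1}\cdot H}\subset\overline Q$. Hence $F'\in\Lambda_p(H')\subset\overline Q$.

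\emph{Case 2: there is no such $p$.} Then $v(p)<w(p+1)$ for all $p<n$. Otherwise we would have $w(p)\geq v(p)\geq w(p+1)\geq v(p+1)$, which puts us in Case 1 because $w$ and $v$ are injective. Suppose $|D|\geq2$. Since $v=w$ strictly between $d_1$ and $d_2$, these inequalities combine to give $v(d_1)<w(d_2)$, contrary to Proposition \ref{p:pairs}. So $D=\{d\}$ and $w(d)=n$, and Lemma \ref{l:telescope} gives
\begin{equation}\label{eq:split}
F_{d-1}\subset E_{n-1},\qquad L\subset F_d.
\end{equation}
Taking $U=E_{n-1}$ and $U=L$ in \eqref{eq:rank} shows that $F'$ also satisfies \eqref{eq:split}.

The flags satisfying \eqref{eq:split} are the image of the flag variety of $E_{n-1}$ under the $B_{n-1}$-equivariant morphism
\[
\iota(C)=(C_0\subset\dots\subset C_{d-1}\subset C_{d-1}+L\subset\dots\subset C_{n-1}+L).
\]
Write $F=\iota(C)$ and $F'=\iota(C')$. For $q<n$, the space $C_j\cap E_q$ equals $F_j\cap E_q$ if $j<d$ and $F_{j+1}\cap E_q$ if $j\geq d$, and likewise for $C'$. Thus $\dim(C'_j\cap E_q)\geq\dim(C_j\cap E_q)$. By (S1) for $GL(n-1)$, we have $C'\in\overline{B_{n-1}\cdot C}$. Applying $\iota$ gives $F'\in\overline Q$.
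\end{proof}

\section{The monoid action and the dimension of an orbit}\label{s:monoid}

It remains to prove Theorems \ref{thm:intromonoid} and \ref{thm:introdim}. Throughout this section, $Q=B_{n-1}\cdot F$ and $\Sh(Q)=(w,u^*)$.

\subsection{Background on the monoid action}\label{ss:background}

We restate the definitions of \cite[Section 4]{CE} in terms of flags. A simple root $\alpha$ of $\fg$ or $\fk$ gives a projective line $\Lambda$ with a base point $o$, a group $M$ acting on $\Lambda$, and a $B_{n-1}$-orbit $Q_x$ for each $x\in\Lambda$.

\begin{itemize}
\item \emph{Right action.} Let $\alpha$ be the $p$-th simple root of $\fg$. Then $\Lambda=\Lambda_p(F)$, $o=F$, $Q_x=B_{n-1}\cdot x$, and $M$ is the stabilizer of $\pi_p(F)$ in $B_{n-1}$.
\item \emph{Left action.} Let $\alpha$ be the $p$-th simple root of $\fk$, so that $p\leq n-2$, and let $P\supset B_{n-1}$ be the corresponding minimal parabolic subgroup of $GL(n-1)$. Then $\Lambda=P/B_{n-1}$, $o$ is the trivial coset, $Q_x=B_{n-1}\cdot g^{-1}F$ for $x=gB_{n-1}$, and $M$ is the stabilizer of $F$ in $P$.
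\end{itemize}

In both cases, $Q_x=Q_{x'}$ exactly when $x$ and $x'$ lie in the same $M$-orbit, and $\ms*Q$ is the orbit $Q_x$ for general $x$. Let $\bar M$ be the image of the solvable group $M$ in $\operatorname{Aut}(\Lambda)\cong PGL(2)$. If $\bar M$ contains a maximal unipotent subgroup of $PGL(2)$, then $\alpha$ is \emph{complex stable} for $Q$ when $M$ fixes $o$, and \emph{complex unstable} otherwise. If $\bar M$ is one-dimensional and reductive, then $\alpha$ is \emph{non-compact} for $Q$ when $M$ fixes $o$, and \emph{real} otherwise.

The pair $\ms*(w,u^*)$ is defined as follows. The right action replaces $w$ by the longer of $w$ and $ws_p$, and replaces $u^*$ by the longer of $u^*$ and $u^*s_p^*$. The left action does the same with $s_pw$ and $s_pu^*=s_{p+1}^*u^*$. The root $\alpha$ is \emph{complex stable} for an entry that changes, and \emph{complex unstable} for an entry that does not.

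\subsection{The monoid action on Shareshian pairs}

\begin{thm}\label{thm:monoid}
For every simple root $\alpha$ of $\fg$ or $\fk$,
\[
\Sh(\ms*Q)=\ms*\Sh(Q).
\]
Moreover, for the orbit $Q$ the root $\alpha$ is
\begin{enumerate}
\item complex stable if and only if it is complex stable for both $w$ and $u^*$;
\item non-compact if and only if it is complex stable for exactly one of them;
\item real or complex unstable if and only if it is complex stable for neither.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that there are points $z,z^*\in\Lambda$ such that the first entry of $\Sh(Q_x)$ takes the shorter of its two values above at $x=z$ and the longer elsewhere, and the second entry does the same with $z^*$. For the right action this is (S2). For the left action, the positions of $g^{-1}F$ relative to $E$ and $E^*$ are $\pos(gE,F)$ and $\pos(gE^*,F)$. The maps $gB_{n-1}\mapsto gE$ and $gB_{n-1}\mapsto gE^*$ identify $\Lambda$ with $\Lambda_p(E)$ and with $\Lambda_{p+1}(E^*)$, so (S2) applies again. Taking $x$ general proves the displayed formula.

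By Theorem \ref{thm:inter}, the $M$-orbits on $\Lambda$ are the level sets of $x\mapsto\Sh(Q_x)$, namely $\{z\}$, $\{z^*\}$ and $\Lambda\setminus\{z,z^*\}$. If $z\neq z^*$, then $\bar M$ must be the torus fixing these two points. If $z=z^*$, then $\bar M$ is a transitive algebraic group of affine transformations of $\Lambda\setminus\{z\}\cong\C$, so it contains the translations. Finally, $\alpha$ is complex stable for $w$ exactly when $o=z$, and for $u^*$ exactly when $o=z^*$. Statements (1)--(3) follow.
\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{thm:dim}
Let $k=|D|$, which is the order of $u^*\sigma w^{-1}$ by Proposition \ref{p:pairs}. Then
\[
\dim Q=\frac{\ell(w)+\ell(u^*)+k-n}{2}.
\]
\end{thm}

\begin{proof}
Let $N$ be the number of $p\notin D$ with $w(p)>a_p$. We first show that
\begin{equation}\label{eq:dimN}
\dim Q=\ell(w)-N.
\end{equation}
This is a form of the dimension formula of \cite{MWZ}, recalled in \cite[Section 1.2]{Magyar}. As in \cite{Tr}, let $A$ be the algebra of endomorphisms of $\C^n$ that preserve $E$ and $F$. Its unit group is the stabilizer of $F$ in $B$, so $\dim A=\dim B-\ell(w)$. The stabilizer of $F$ in $B_{n-1}$ is open in the affine space $\{g\in A: ge_n=e_n\}$, so it has dimension $\dim A-\dim Ae_n$. Since $\dim B_{n-1}=\dim B-n$, we obtain
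\[
\dim Q=\ell(w)-(n-\dim Ae_n).
\]
In the basis of Lemma \ref{l:telescope}, $A$ is spanned by the matrix units $f_r\mapsto f_p$ with $p\leq r$ and $w(p)\leq w(r)$. So $Ae_n$ is spanned by the $f_p$ such that $p\leq d$ and $w(p)\leq w(d)$ for some $d\in D$. By \eqref{eq:amax}, the remaining indices $p$ are those counted by $N$. This proves \eqref{eq:dimN}.

To compute $N$, consider the words
\[
Z_p=\bigl(w(1),\dots,w(p),\,a_p,\,v(p+1),\dots,v(n)\bigr),\qquad 0\leq p\leq n.
\]
The words $Z_0$ and $Z_n$ are permutations of $0,\dots,n$, with $n+\ell(u^*)$ and $n+\ell(w)$ inversions respectively. Passing from $Z_{p-1}$ to $Z_p$ replaces the adjacent letters $(a_{p-1},v(p))$ by $(w(p),a_p)$. By Proposition \ref{p:pairs}(1), this changes nothing if $p\in D$, and it swaps the two letters if $p\notin D$. A swap creates one inversion if $w(p)>a_p$ and removes one otherwise. Therefore
\[
\ell(w)-\ell(u^*)=N-(n-k-N).
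\]
Solving for $N$ and substituting in \eqref{eq:dimN} completes the proof.
\end{proof}

\begin{exam}
Let $n=4$, and let $F$ be defined by the ordered basis $(e_4+e_2+e_1,\ e_3+e_1,\ e_2,\ e_1)$. Then $w=4321$ in one-line notation, $(a_0,\dots,a_4)=(4,2,2,1,0)$, and $D=\{1,3,4\}$. In Lemma \ref{l:telescope} we may take $y_1=y_2=e_4+e_2+e_1$, $y_3=e_4+e_1$ and $y_4=e_4$, so the telescoping sum is
\[
e_4=f_1+f_3+f_4=(e_4+e_2+e_1)+(-e_2)+(-e_1).
\]
Proposition \ref{p:pairs} gives $v=2310$ and $u=3421$. Hence $\dim Q=(6+5+3-4)/2=5$. By Theorem \ref{thm:closure}, $\overline Q$ is the Schubert divisor $\overline{B^*\cdot F}$.
\end{exam}

\end{document}
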